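\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=30mm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{TheoremI}{Theorem}
\newtheorem{Claim}{Claim}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\newcommand{\V}{\mathbb V}
\newcommand{\Lone}{\mathcal L_{\omega_1,\omega}}
\newcommand{\Linf}{\mathcal L_{\infty,\omega}}

\title{Borel complexity of weakly o-minimal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Rast and Sahota, isomorphism of countable models of an o-minimal theory is smooth, equivalent to equality of countable sets of reals, or Borel complete. We show that this classification does not extend to weakly o-minimal theories. We construct a small weakly o-minimal theory whose isomorphism relation is neither Borel nor Borel complete, and small weakly o-minimal theories whose isomorphism relations are Borel and have uncountably many different complexities. The upper bounds follow from a general result about classes of ordered structures in which stabilizers of finite sets have convex orbits.
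\end{abstract}

\maketitle

\section{Introduction}

Mayer \cite{Mayer} proved Vaught's conjecture for o-minimal theories through a dichotomy. Either the theory has a nonsimple type, and then it has $2^{\aleph_0}$ countable models, or each countable model is determined by the order types of the loci of its $1$-types. Rast and Sahota \cite{RS} later turned this dichotomy into a complete description of the isomorphism relation $\cong_T$ on the countable models of $T$, up to Borel reducibility in the sense of Friedman and Stanley \cite{FS}. The usual benchmarks for such a description are the following.
\begin{itemize}
\item $\cong_1$ is equality of reals, and the relations reducible to it are called {\em smooth};
\item $\cong_2$ is equality of countable sets of reals, and $\cong_3$ is equality of countable sets of countable sets of reals; continuing in this way, one obtains a strictly increasing sequence of Borel relations $\cong_\beta$ for $\beta<\omega_1$;
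\item an isomorphism relation is {\em Borel complete} if every isomorphism relation reduces to it; such a relation is never Borel.
\end{itemize}
The theorem of Rast and Sahota says that if $T$ is a complete, countable, o-minimal theory, then $\cong_T$ is smooth, bireducible with $\cong_2$, or Borel complete. The middle case does not occur if $T$ is small. Rast \cite{Rast} obtained the same three alternatives for complete theories of colored linear orders. In both classes, therefore, $\cong_T$ is Borel unless it is Borel complete.

A theory of linearly ordered structures is {\em weakly o-minimal} if, in each of its models, every parametrically definable subset of the universe is a finite union of convex sets; see \cite{MMS}. The countable models of such theories have been studied mainly in connection with Vaught's conjecture. Moconja and Tanovi\'c \cite{MT,MT1,MT2} confirmed the conjecture for large subclasses, and their classification in the binary case resembles Mayer's. This raises the problem of whether the theorem of Rast and Sahota, or at least the alternative ``Borel or Borel complete'', holds for all weakly o-minimal theories. We settle the problem in the negative.

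\begin{TheoremI}\label{T1}
There is a complete, small, weakly o-minimal theory $T_\infty$ in a countable language with the following properties.
\begin{enumerate}[(i)]
\item $T_\infty$ has a proper class of pairwise $\Linf$-inequivalent models. In particular, $\cong_{T_\infty}$ is not Borel.
\item $\cong_3$ is not Borel reducible to $\cong_{T_\infty}$. In particular, $\cong_{T_\infty}$ is not Borel complete.
\end{enumerate}
\end{TheoremI}

The first examples of first-order theories whose isomorphism relation is neither Borel nor Borel complete are due to Ulrich, Rast, and Laskowski \cite{URL}. Their examples are stable, and completeness is excluded by showing that there are only $\beth_2$ potential canonical Scott sentences. Harrison-Trainor \cite{HT} found a first-order theory of a different kind, Borel equivalent to the class of abelian $p$-groups. To our knowledge, no weakly o-minimal example was known. By part (i), the counting method of \cite{URL} cannot give part (ii).

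The classification of Rast and Sahota also fails among the theories whose isomorphism relation is Borel.

\begin{TheoremI}\label{T2}
For every $\beta<\omega_1$ there is a complete, small, weakly o-minimal theory $T$ in a countable language such that $\cong_T$ is Borel, $\cong_T$ is not Borel reducible to $\cong_\beta$, and $\cong_3$ is not Borel reducible to $\cong_T$. Consequently, weakly o-minimal theories realize uncountably many pairwise non-bireducible Borel isomorphism relations.
\end{TheoremI}

The mechanism behind both theorems is the following. In Mayer's classification, the presence of a least realization of a nonisolated type contributes one bit of information. In our theories the least element above a definable sequence can be an imaginary, the radius of a ball in an ultrametric space. Each radius belongs to just one member of a definable family of such spaces, so it singles out a point of the order that indexes the family. Infinitely many points obtained in this way create new cuts, which may again have least elements above them, and the process continues transfinitely. This gives the lower bounds. Ordered ultrametric spaces, in the form of $C$-relations, are a known source of weakly o-minimal theories; see Herwig et al.\ \cite{HM}.

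Everything that this process produces is fixed by all automorphisms, and we show that what remains is homogeneous. The upper bounds then follow from the next theorem. We say that a countable linearly ordered structure $M$ has {\em convex orbits} if, for each finite $B\subseteq M$, all orbits of $\Aut(M/B)$ on $M$ are convex.

\begin{TheoremI}\label{T3}
Let $\Phi$ be an $\Lone$-sentence whose countable models are linearly ordered and have convex orbits. Then $\cong_3$ is not Borel reducible to $\cong_\Phi$.
\end{TheoremI}

The proof of Theorem \ref{T3} uses Shani's method of symmetric models \cite{Shani}, applied to a model of Monro \cite{Monro}. All our theories have $2^{\aleph_0}$ countable models, so they do not decide Vaught's conjecture for weakly o-minimal theories, which remains open.

\smallskip
Section \ref{S2} fixes notation and lists the results that we quote. Theorem \ref{T3} is proved in Section \ref{S3}. In Section \ref{S4} we define the theories, construct their models, and prove a back-and-forth lemma from which weak o-minimality follows. Section \ref{S5} describes the orbits in countable models. The lower bounds are obtained in Section \ref{S6}, which ends with the proofs of Theorems \ref{T1} and \ref{T2}.

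\section{Preliminaries}\label{S2}

All languages are countable. A complete theory is {\em small} if it has countably many complete types over $\emptyset$ in finitely many variables. An {\em endpoint} of a subset of a linear order is its least or its greatest element. The maximal convex subsets of a set are its {\em components}. We will use the following standard property of weakly o-minimal theories; for its form for arbitrary weakly o-minimal types, see \cite[Lemma 3.6]{MTwom}.

\begin{Fact}\label{F_convex}
In a model of a weakly o-minimal theory, the locus of every complete $1$-type over any set of parameters is convex.
\end{Fact}

\subsection{Scott types}
For a structure $M$, a finite tuple $\bar a$ in $M$, and an ordinal $\beta$, define recursively
$$\tp_\beta(\bar a)=\{(0,\varphi)\mid \varphi\text{ is atomic and }M\models\varphi(\bar a)\}\cup\{(1+\xi,\tp_\xi(\bar ab))\mid \xi<\beta,\ b\in M\}.$$
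We write $\tp_\beta(M)$ for the value at the empty tuple. The definition is absolute. For $\xi\leqslant\beta$, the set $\tp_\xi(\bar a)$ is definable from $\tp_\beta(\bar a)$ and $\xi$. If $\bar a\in M^k$, then $\tp_\beta(\bar a)$ belongs to the transitive closure of $\{\tp_{\beta+k}(M)\}$.

\begin{Fact}[Scott]\label{F_Scott}
For each countable $M$ there is $\beta<\omega_1$ such that tuples of $M$ with the same $\tp_\beta$ are conjugate under $\Aut(M)$, and every countable $N$ with $\tp_\beta(N)=\tp_\beta(M)$ is isomorphic to $M$.
\end{Fact}

\subsection{Borel reducibility}
For an $\Lone$-sentence or a first-order theory $\Phi$, we denote by $\cong_\Phi$ the isomorphism relation on the standard Borel space of models of $\Phi$ with universe $\omega$. We write $E\leqslant_BF$ if there is a Borel map $f$ such that $z\mathrel Ez'\Leftrightarrow f(z)\mathrel Ff(z')$. For analytic $E$ and $F$, the assertion that a given Borel code defines such a map is $\boldsymbol\Pi^1_2$, hence absolute by Shoenfield's theorem.

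Let $\mathcal P^0(\omega)=\omega$ and $\mathcal P^\beta(\omega)=\mathcal P(\bigcup_{\xi<\beta}\mathcal P^\xi(\omega))$ for $\beta>0$, so that $|\mathcal P^\beta(\omega)|\leqslant\beth_{\beta+1}$. The relation $\cong_\beta$ is equality of (codes for) hereditarily countable members of $\mathcal P^\beta(\omega)$; see \cite{HKL}. We use the following presentation of $\cong_3$. A point $z\in(2^\omega)^{\omega\times\omega}$ {\em enumerates} the set $\{\{z_{ij}\mid j<\omega\}\mid i<\omega\}$, and two points are equivalent if they enumerate the same set.

\begin{Fact}\label{F_Borel}
Let $\Phi$ be an $\Lone$-sentence.
\begin{enumerate}[(i)]
\item (\cite{FS,HKL}) If $\cong_\Phi$ is Borel, then ${\cong_\Phi}\leqslant_B{\cong_\beta}$ for some $\beta<\omega_1$.
\item (\cite[Section 7.1]{BK}) Suppose that there is $\zeta<\omega_1$ such that, in every countable model of $\Phi$, each orbit of finite tuples is defined by an $\Lone$-formula of quantifier rank at most $\zeta$. Then $\cong_\Phi$ is Borel.
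\item (\cite{URL}) If ${\cong_\Phi}\leqslant_B{\cong_\beta}$, then $\Phi$ has at most $\beth_{\beta+1}$ models, of any cardinality, up to $\Linf$-equivalence.
\end{enumerate}
\end{Fact}

Part (iii) combines three properties of the potential cardinality introduced in \cite{URL}. It bounds the number of $\Linf$-inequivalent models, it is monotone under Borel reductions, and for $\cong_\beta$ it is at most $|\mathcal P^\beta(\omega)|$.

\section{Convex orbits}\label{S3}

This section is devoted to Theorem \ref{T3}. Convexity enters only through the following lemma, which is the analogue for orbits of the linear ordering of the extensions of a weakly o-minimal type \cite[Corollary 3.7]{MTwom}.

\begin{Lemma}\label{L_order}
To every countable $M$ with convex orbits and every $k<\omega$ one can assign, definably and invariantly under isomorphisms, a linear order $\prec$ on the set of $\Aut(M)$-orbits in $M^k$.
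\end{Lemma}
\begin{proof}
We use induction on $k$. Two orbits in $M^{k+1}$ with different projections to $M^k$ are ordered as their projections are. Suppose that distinct orbits $O,O'$ have the same projection, and let $\bar a$ belong to it. The sets $\{b\mid \bar ab\in O\}$ and $\{b\mid \bar ab\in O'\}$ are distinct orbits of $\Aut(M/\bar a)$. They are convex, so one lies below the other, and we order $O$ and $O'$ accordingly. Any two choices of $\bar a$ are conjugate, so the result does not depend on $\bar a$.
\end{proof}

We now describe the symmetric model. Let $\V=\mathbb L[r]$ for a real $r$. Add over $\V$, with finite conditions, a pair $(x,y)$, where $x=(x_n\mid n<\omega)$ is a sequence of Cohen reals and $y\in2^{\omega\times\omega}$. Put
$$A_i=\{x_n\mid y(i,n)=1\},\qquad A=\{A_i\mid i<\omega\}.$$
We call $i$ a {\em row} and $n$ a {\em column}; the real $x_n$ belongs to the column $n$. By genericity, the $x_n$ are distinct, the $A_i$ are nonempty, and any two rows of $y$ differ in infinitely many columns. Permutations of rows and of columns act on the forcing and fix the canonical name for $A$. Let $\V(A)$ be the least transitive model of ZF that contains $\V$ and has $A$ as an element.

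\begin{Fact}[{see \cite[Section 2]{Shani}}]\label{F_sym}\
\begin{enumerate}[(i)]
\item Every element of $\V(A)$ is definable in $\V[x,y]$ from $A$, finitely many $A_i$, finitely many $x_n$, and a parameter in $\V$.
\item If $G$ is generic over $\V[x,y]$ for a forcing that belongs to $\V(A)$, then $\V(A)[G]\cap\V[x,y]=\V(A)$.
\end{enumerate}
\end{Fact}

\begin{Lemma}\phantomsection\label{L_swap}\
\begin{enumerate}[(i)]
\item Let $I,J\subseteq\omega$ be finite, and let $i,j\in I$ be rows of $y$ that agree on the columns in $J$. Any statement about $A$, $(A_m)_{m\in I}$, $(x_n)_{n\in J}$, and a parameter in $\V$ that is true in $\V[x,y]$ remains true when $A_i$ and $A_j$ are exchanged.
\item Any statement about $A$ and parameters in $\V[x]$ is decided by the empty condition of the forcing that adds $y$ to $\V[x]$. In particular, a subset of $\V[x]$ that is definable in $\V[x,y]$ from $A$ and parameters in $\V[x]$ belongs to $\V[x]$.
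\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $p$ be a condition in the generic filter that forces the statement and decides all of $y{\restriction}(I\times J)$. Let $p^-$ be the part of $p$ that concerns $y{\restriction}(I\times J)$ and the reals $x_n$ with $n\in J$. We claim that $p^-$ forces the statement. Given $q\leqslant p^-$, choose permutations that fix $I$ and $J$ pointwise and send the other rows and columns mentioned by $p$ to rows and columns not mentioned by $q$. They fix the names occurring in the statement and send $p$ to a condition compatible with $q$. So $q$ does not force the negation, which proves the claim. The transposition of rows $i$ and $j$ fixes $p^-$. Hence $p^-$ also forces the statement with $A_i$ and $A_j$ exchanged.

(ii) A permutation of rows makes any two conditions compatible and fixes the name for $A$.
\end{proof}

The second claim in the next proof is a form of the classical Fraenkel--Mostowski argument that an invariant linear order admits no symmetry of order two.

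\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $f$ is a Borel reduction of $\cong_3$ to $\cong_\Phi$. The hypothesis on $\Phi$ is $\boldsymbol\Pi^1_2$: for every model $M$, tuple $\bar a$, elements $b<c<b'$, and $\sigma\in\Aut(M/\bar a)$ with $\sigma(b)=b'$, some member of $\Aut(M/\bar a)$ maps $b$ to $c$. By Shoenfield's theorem we may assume that the universe is $\V=\mathbb L[r]$, where $r$ codes $\Phi$ and $f$. The hypothesis and the fact that $f$ is a reduction persist in all forcing extensions.

Work in $\V[x,y]$. Choose $z$ that enumerates $A$, and put $M=f(z)$. The isomorphism type of $M$ depends only on $A$. Fix $\beta$ for $M$ as in Fact \ref{F_Scott}, and let $S_k=\{\tp_\beta(\bar a)\mid\bar a\in M^k\}$. The members of $S_k$ correspond bijectively to the orbits in $M^k$, so Lemma \ref{L_order} gives a linear order $\prec$ on $S_k$. Both $S_k$ and $\prec$ are definable from $A$ and a parameter in $\V$.

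\begin{Claim}
$S_k\subseteq\V(A)$ for all $k$.
\end{Claim}

\noindent{\em Proof.}
Let $G$ be a surjection of $\omega$ onto the transitive closure of $A$, generic over $\V[x,y]$ for the forcing with finite conditions. Then $\V(A)[G]$ contains an enumeration $z'$ of $A$. In $\V[x,y][G]$ we have $f(z')\cong M$, so $\tp_{\beta+k}(M)=\tp_{\beta+k}(f(z'))\in\V(A)[G]$. By Fact \ref{F_sym}(ii), $\tp_{\beta+k}(M)\in\V(A)$. The claim follows since $\V(A)$ is transitive.\hfill$\blacksquare$

\begin{Claim}
Every $\tau\in S_k$ is definable from $A$ and parameters in $\V[x]$.
\end{Claim}

\noindent{\em Proof.}
By Claim 1 and Fact \ref{F_sym}(i), $\tau$ is definable from $A$, $(A_m)_{m\in I}$, $(x_n)_{n\in J}$, and a parameter in $\V$, where $I$ and $J$ are finite. Take such a definition with $|I|$ least, and suppose that $i\in I$. Write $\tau=t(A_i)$, suppressing the other parameters. Let $\mathcal A$ consist of those members of $A\smallsetminus\{A_m\mid m\in I\smallsetminus\{i\}\}$ that have the same intersection with $\{x_n\mid n\in J\}$ as $A_i$.

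Let $A_j\in\mathcal A$ with $j\neq i$. We apply Lemma \ref{L_swap}(i) to $I\cup\{j\}$ and $J$. It shows that $t(A_j)$ is defined and belongs to $S_k$, and that $t(A_i)\prec t(A_j)$ holds if and only if $t(A_j)\prec t(A_i)$. As $\prec$ is linear, $t(A_j)=t(A_i)$. Thus $\tau$ is the common value of $t$ on $\mathcal A$. The set $\mathcal A$ can be defined without $A_i$, using instead the finite set $\{n\in J\mid y(i,n)=1\}\in\V$. This contradicts the choice of $I$, so $I=\emptyset$.\hfill$\blacksquare$

\smallskip
We now show by induction on $\xi\leqslant\beta$ that $\tp_\xi(\bar a)\in\V[x]$ for all tuples $\bar a$ in $M$. By the induction hypothesis, $\tp_\xi(\bar a)$ is a subset of $\V[x]$. By Claim 2 applied to $\tp_\beta(\bar a)$, it is definable from $A$ and parameters in $\V[x]$. So it belongs to $\V[x]$ by Lemma \ref{L_swap}(ii).

In particular, $s=\tp_\beta(M)\in\V[x]$. By Lemma \ref{L_swap}(ii), the empty condition forces over $\V[x]$ that $\tp_\beta(f(z))=s$ for every enumeration $z$ of $A$. Let $y'$ be obtained from $y$ by changing the value at $(0,0)$. Then $y'$ is generic over $\V[x]$ and $\V[x,y']=\V[x,y]$. The set $A'$ defined from $(x,y')$ is different from $A$, because its row $0$ gives a set that is not in $A$. If $z'$ enumerates $A'$, then $\tp_\beta(f(z'))=s$, so $f(z')\cong M$ by the choice of $\beta$. This contradicts the assumption that $f$ is a reduction.
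\end{proof}

\section{The theories}\label{S4}

In this section we define theories $T_\alpha$, for $\alpha<\omega_1$, and $T_\infty$. They are easiest to describe together with some of their imaginary sorts.

\subsection{Axioms and models}
Fix $\alpha<\omega_1$. The sorts are $K$, $\Gamma$, and $\Lambda_\eta$ for $\eta\leqslant\alpha$. We write $\Lambda=\bigcup_\eta\Lambda_\eta$ and $R=\Gamma\cup\Lambda$. The language has an order symbol on $K$ and one for each pair of the other sorts; the latter together give a relation $<$ on $R$. It also has
\begin{itemize}
\item constants $\gamma_i$ of sort $\Gamma$, for $i\leqslant\omega^2+\alpha$;
\item functions $g:K\to\Gamma$ and $\pi:\Lambda_\eta\to\Gamma$;
\item the graphs of partial functions $d_\eta:K^2\to\Lambda_\eta$, whose union we denote by $d$.
\end{itemize}
For $a\in\Gamma$ put $K_a=g^{-1}(a)$ and $\Lambda^a=\pi^{-1}(a)$. For $\eta\leqslant\alpha$ put $b_\eta=\gamma_{\omega^2+\eta}$, and let $b_{\alpha+1}=+\infty$. Define the following intervals of $R$:
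$$U_\eta=(-\infty,b_\eta),\qquad W_\eta=(b_\eta,b_{\eta+1}).$$

\begin{Definition}\label{D_T}
The theory $T_\alpha$ has the following axioms.
\begin{enumerate}[({A}1)]
\item $R$ is a linear order without endpoints, there is a point of $\Gamma$ between any two points of $R$, and the $\gamma_i$ are strictly increasing.
\item $\pi(\Lambda_\eta)\subseteq W_\eta$. For each $a\in\Gamma\cap W_\eta$, the set $\Lambda^a$ is a dense subset of $U_\eta$.
\item $K$ is a linear order, $g$ is a nondecreasing surjection, and each $K_a$ is a dense order without endpoints.
\item $d_\eta(u,v)$ is defined exactly when $u\neq v$ and $u,v\in K_a$ for some $a\in\Gamma\cap W_\eta$. In that case $d(u,v)=d(v,u)\in\Lambda^a$. If $u<v<w$ belong to such a $K_a$, then $d(u,w)=\max\{d(u,v),d(v,w)\}$.
\item For $a\in\Gamma\cap W_\eta$ and $\lambda\in\Lambda^a$, the open balls of radius $\lambda$ contained in any closed ball of radius $\lambda$ in $K_a$ form a dense order without endpoints.
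\end{enumerate}
The theory $T_\infty$ has the language of $T_0$ and the same axioms, except that $U_0$ is now the whole of $R$.
\end{Definition}

\begin{Remark}\phantomsection\label{R_onesort}
(a) By (A4), $d$ is an ultrametric on $K_a$ with convex balls. The open and closed balls of radius $\lambda$ around $u$ consist of $u$ and all $v$ with $d(u,v)<\lambda$, respectively $d(u,v)\leqslant\lambda$. This gives the meaning of (A5). For fixed $v$, the function $d(\cdot,v)$ is monotone on each side of $v$.

(b) The axioms are first-order, since each statement about $R$ is a scheme with one instance for every choice of sorts.

(c) The map $g$ is onto $\Gamma$, the map $d_\eta$ is onto $\Lambda_\eta$ by (A5), and $\pi(d(u,v))=g(u)$. So every sort is a definable quotient of a subset of $K$ or $K^2$. Call $\gamma_i$, $g(u)$, and $d_\eta(u,v)$ the {\em basic terms}. Equip $K$ with its order and, for any two basic terms $t,t'$, with a relation saying that $t$ and $t'$ are defined and $t\leqslant t'$. The many-sorted structure is recovered from this one-sorted structure by adding imaginary sorts. This does not affect isomorphisms or $\Linf$-equivalence. The theories in Theorems \ref{T1} and \ref{T2} are these one-sorted versions, and we use the same names for them.
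\end{Remark}

For the rest of the paper, $T$ is one of the theories $T_\alpha$ or $T_\infty$. We first show that $T$ has models containing a prescribed configuration in $R$.

\begin{Definition}
A {\em skeleton} for $T$ consists of a linear order $D$, an increasing interpretation of the constants $\gamma_i$ in $D$, a set $H\subseteq D$ containing no constant, and a map $\pi:H\to D\smallsetminus H$. We require that for each $h\in H$ there is $\eta$ with $h\in U_\eta$ and $\pi(h)\in W_\eta$, the intervals being computed in $D$.
\end{Definition}

\begin{Lemma}\label{L_skeleton}
For every skeleton $(D,H,\pi)$ there is a model of $T$ in which $R$ extends $D$ with the same constants, $D\cap\Lambda=H$, and $\pi$ extends the given map. Moreover, if $h\in D$ is the supremum in $D$ of a nonempty set $X\subseteq D$ with no greatest element, then $h$ is the supremum of $X$ in $R$.
\end{Lemma}
\begin{proof}
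Let $\kappa=|D|$. By compactness and the L\"owenheim--Skolem theorem, there is a dense order $Q$ without endpoints, of size $\kappa$, that is partitioned into $\kappa$ dense subsets. Put
$$R=Q+\sum_{p\in D}(\{p\}+Q),$$
and call the copies of $Q$ {\em blocks}. Between any two points of $R$ there is a nonempty open interval of a block. Each block is contained in or disjoint from each $U_\eta$.

Let $\Gamma$ consist of $D\smallsetminus H$, of all blocks that meet no $U_\eta$, and of one of the $\kappa$ dense subsets of every other block. Consider a block $P$ of the latter kind. The set of those $a\in\Gamma$ for which $a\in W_\eta$ and $P\subseteq U_\eta$ for some $\eta$ is nonempty and has size at most $\kappa$. Map the family of the remaining dense subsets of $P$ onto this set, and let $\pi$ take the value $a$ on the subsets that are mapped to $a$. Now $\pi$ is defined on all of $R\smallsetminus\Gamma$. Put $\Lambda_\eta=\pi^{-1}(W_\eta)$. Then (A1) and (A2) hold.

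For $a\in\Gamma\cap W_\eta$, let $K_a$ be the set of finitely supported functions $\Lambda^a\to\mathbb Q$. For distinct $u,v\in K_a$, let $d(u,v)$ be the largest argument at which they differ, and order $u$ and $v$ by their values there. For all other $a\in\Gamma$ let $K_a=\mathbb Q$. Let $K$ be the ordered sum of the $K_a$. Then (A3) and (A4) hold. The open balls in (A5) are indexed by the value at $\lambda$, so they are ordered like $\mathbb Q$.

Finally, let $h$ and $X$ be as in the statement. A point of $R$ below $h$ lies in the first block or in $\{p\}+Q$ for some $p<h$. In the second case some element of $X$ is above $p$, hence above the whole block following $p$. So no point below $h$ is an upper bound of $X$.
\end{proof}

Taking for $D$ the set of constants, we see that $T$ is consistent.

\subsection{Cells}
We now isolate the part of a model that is fixed by all automorphisms.

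\begin{Definition}\label{D_cells}
Let $M\models T$. Let $C_0$ be the set of constants. Obtain $C_{\xi+1}$ from $C_\xi$ by adding $\pi(C_\xi\cap\Lambda)$ and all endpoints of components of $R\smallsetminus C_\xi$, and take unions at limit stages. Put $C(M)=\bigcup_\xi C_\xi$. The {\em cells} of $M$ are the singletons $\{c\}$, for $c\in C(M)$, and the components of $R\smallsetminus C(M)$. The latter are called {\em open cells}.
\end{Definition}

\begin{Remark}\label{R_cells}
The cells form a convex partition of $R$, and open cells have no endpoints. Each cell is contained in or disjoint from each $U_\eta$ and each $W_\eta$. A component of $R\smallsetminus C_\xi$ is determined by the set of elements of $C_\xi$ below it. Hence, by induction on $\xi$, every automorphism of $M$ fixes $C(M)$ pointwise and maps each cell onto itself.
\end{Remark}

A {\em matching} of $M$ with $N$ is an order-preserving bijection $\Theta$ from the cells of $M$ to the cells of $N$ that induces a bijection $C(M)\to C(N)$ preserving sorts, constants, and $\pi$. Call a subset of $K\cup R$ {\em closed} if it is closed under $g$, $\pi$, and $d$; it need not contain the constants. The closure of a finite set is finite. A {\em $\Theta$-map} is a bijection $f:B\to B'$ between finite closed subsets of $M$ and $N$ such that
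\begin{itemize}
\item $f$ preserves the sorts, both orders, $g$, $\pi$, and $d$;
\item if $\ell\in B\cap R$ lies in the cell $X$, then $f(\ell)\in\Theta(X)$.
\end{itemize}
The next lemma plays the role of Mayer's characterization of isomorphism in the o-minimal case.

\begin{Lemma}\label{L_bf}
If $\Theta$ is a matching of $M$ with $N$, then the $\Theta$-maps form a back-and-forth system.
\end{Lemma}
\begin{proof}
The empty map is a $\Theta$-map. By symmetry, it suffices to extend a $\Theta$-map $f:B\to B'$ to a given element of $M\smallsetminus B$. Note that $f$ preserves membership in each $U_\eta$ and $W_\eta$, since $\Theta$ preserves the order and the constants.

First let the element be $\ell\in R$. We treat $\Gamma$ before $\Lambda$, so if $\ell\in\Lambda$ we may assume that $\pi(\ell)\in B$. Then $B\cup\{\ell\}$ is closed. Let $X$ be the cell of $\ell$.

If $X=\{\ell\}$, send $\ell$ to the unique element of $\Theta(X)$. This preserves the sort and the order. It also preserves $\pi$, because $C(M)$ is closed under $\pi$ and $\Theta$ commutes with $\pi$.

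If $X$ is open, then $\Theta(X)$ has no endpoints and is densely ordered. So the points of $\Theta(X)$ that lie relative to $B'$ as $\ell$ lies relative to $B$ include a nonempty open interval. If $\ell\in\Gamma$, send $\ell$ to a point of $\Gamma$ in this interval. If $\ell\in\Lambda_\eta$, then $\Theta(X)\subseteq U_\eta$ and $f(\pi(\ell))\in W_\eta$. By (A2) the interval contains a point of $\Lambda^{f(\pi(\ell))}$, and we send $\ell$ there.

Now let the element be $u\in K$. By the above we may assume that $a=g(u)\in B$. Put $Y=B\cap K_a$. If $Y=\emptyset$ or $a$ lies in no $W_\eta$, use (A3) to send $u$ to a point of $K_{f(a)}$ in the corresponding position relative to $f(Y)$.

Otherwise let $\lambda=\min\{d(u,v)\mid v\in Y\}$; again we may assume that $\lambda\in B$. Let $Y_0=\{v\in Y\mid d(u,v)=\lambda\}$ and fix $v_0\in Y_0$. Every $v\in Y\smallsetminus Y_0$ lies outside the closed ball of radius $\lambda$ around $v_0$, which contains $u$. So $d(u,v)=d(v_0,v)$, and $u$ and $v_0$ are on the same side of $v$. In particular, $B\cup\{u\}$ is closed.

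The open ball of radius $\lambda$ around $u$ misses $Y_0$. So $u$ does not separate two points of $Y_0$ at distance less than $\lambda$. By (A5), the closed ball of radius $f(\lambda)$ around $f(v_0)$ contains an open ball of the same radius that misses $f(Y_0)$ and lies relative to $f(Y_0)$ as $u$ lies relative to $Y_0$. Send $u$ to any point $u'$ of this open ball. Then $d(u',f(v))=f(\lambda)$ for $v\in Y_0$. For $v\in Y\smallsetminus Y_0$, the distance and the order between $u'$ and $f(v)$ are those between $f(v_0)$ and $f(v)$. So the extension is a $\Theta$-map.
\end{proof}

\begin{Proposition}\label{P_wom}
The one-sorted theory $T$ is complete, eliminates quantifiers, is small, and is weakly o-minimal.
\end{Proposition}
\begin{proof}
In an $\aleph_0$-saturated model, (A1) implies that every cut in the sequence of constants is realized and that the set of its realizations has no endpoints. So $C(M)=C_0$, and the open cells correspond to these cuts. Any two $\aleph_0$-saturated models therefore have a matching $\Theta$. The closure of a tuple from $K$ consists of the tuple and the values of $g$ and $d$ on it. Hence two tuples with the same atomic type induce a $\Theta$-map between their closures. Completeness and quantifier elimination follow from Lemma \ref{L_bf}.

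The type of a tuple is thus determined by the isomorphism type of its finite closure and by the positions of finitely many points of $R$ relative to the constants. The constants form a countable well-order, so there are only countably many types.

For weak o-minimality, consider an atomic formula in one variable $u$, with parameters from a finite set $F\subseteq K$. The points of $F$ and the fibers of $g$ that meet $F$ divide $K$ into finitely many convex pieces. On each piece, every basic term is either nowhere defined, or everywhere defined and monotone. Comparing such a term with a constant value therefore gives a convex set.

Outside the fibers that meet $F$, only $g(u)$ depends on $u$. Inside such a fiber $g(u)$ is constant, so it remains to compare $d(u,v)$ with $d(u,w)$, for $v<w$ in $F$. By (A4), one of the following identities holds throughout the piece:
$$d(u,w)=\max\{d(u,v),d(v,w)\},\quad d(v,w)=\max\{d(u,v),d(u,w)\},\quad d(u,v)=\max\{d(u,w),d(v,w)\}.$$
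In each case the comparison of $d(u,v)$ with $d(u,w)$ is determined by the comparisons of these two terms with the constant value $d(v,w)$. So every atomic formula defines a finite union of convex sets, and by quantifier elimination so does every formula.
\end{proof}

\section{Orbits in countable models}\label{S5}

In this section we prove the upper bounds. Let $M\models T$ be countable and let $\mathrm{id}$ be the identical matching of $M$ with itself. By Lemma \ref{L_bf}, every $\mathrm{id}$-map extends to an automorphism. Together with Remark \ref{R_cells}, this describes the orbits:
\begin{equation}\tag{$*$}
\parbox{0.85\textwidth}{two tuples from $K$ are conjugate under $\Aut(M)$ if and only if they have the same atomic type and corresponding basic terms take values in the same cells.}
\end{equation}

\begin{Proposition}\label{P_convex}
Every countable model of $T$ has convex orbits.
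\end{Proposition}
\begin{proof}
Let $F\subseteq K$ be finite, let $u<v<w$, and suppose that $u$ and $w$ are conjugate under $\Aut(M/F)$. By Fact \ref{F_convex} and Proposition \ref{P_wom}, the elements $u,v,w$ have the same type over $F$. In particular, all three lie on the same side of each $e\in F$. So $g(v)$ lies weakly between $g(u)$ and $g(w)$, and $d(v,e)$, if defined, lies weakly between $d(u,e)$ and $d(w,e)$. In each case the two outer values are conjugate, so they belong to the same cell. Cells are convex, so the middle value belongs to that cell as well. By ($*$), $u$ and $v$ are conjugate over $F$.
\end{proof}

In $T_\alpha$ the map $\pi$ moves every point into a later interval. This bounds the length of the process in Definition \ref{D_cells}.

\begin{Proposition}\label{P_Borel}
For every $\alpha<\omega_1$, the relation $\cong_{T_\alpha}$ is Borel.
\end{Proposition}
\begin{proof}
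Let $M\models T_\alpha$ be countable. Since $R$ is dense, removing the endpoints of a convex set leaves a convex set, possibly empty, without endpoints. Each component of $R\smallsetminus C_0$ is either one of the $W_\eta$ or disjoint from all of them. In the latter case it contains no value of $\pi$. So all points of $C(M)$ outside $\bigcup_\eta W_\eta$ belong to $C_1$.

Suppose that $C(M)\cap U_\eta\subseteq C_\xi$. All $\pi$-preimages of points of $W_\eta$ lie in $U_\eta$, so $\pi(C(M)\cap\Lambda)\cap W_\eta\subseteq C_{\xi+1}$. The next stage adds the endpoints of the components of $W_\eta\smallsetminus C_{\xi+1}$, and after that nothing more is added inside $W_\eta$. Thus $C(M)\cap W_\eta\subseteq C_{\xi+2}$. By induction on $\eta\leqslant\alpha$ we get $C(M)\cap U_\eta\subseteq C_{2\eta+1}$, and hence $C(M)=C_{2\alpha+3}$.

We claim that for each $\xi<\omega_1$ there is a countable ordinal, independent of $M$, that bounds the quantifier ranks of $\Lone$-definitions of all elements of $C_\xi$ and all components of $R\smallsetminus C_\xi$. This follows by induction. A component is defined by a countable conjunction of inequalities with elements of $C_\xi$. Passing to an endpoint or to a value of $\pi$ costs finitely many quantifiers, since a quantifier over $R$ is a countable combination of quantifiers over pairs from $K$.

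Taking $\xi=2\alpha+3$, we obtain a bound on the quantifier ranks needed to define the cells. By ($*$), this gives a bound for the orbits that depends only on $\alpha$. Now apply Fact \ref{F_Borel}(ii).
\end{proof}

\section{Many models}\label{S6}

We now build skeletons whose points are definable. In this section {\em definable} means definable by an $\Linf$-formula without parameters. The constants are definable. If $h\in\Lambda$ is definable, then so is $\pi(h)$. The supremum in $R$ of a set of definable points, when it exists, is definable. By Lemma \ref{L_skeleton}, suprema may be computed in the skeleton.

All our skeletons begin in the same way. For each $n<\omega$ we insert a point $k_n$ immediately below $\gamma_{\omega(n+1)}$, so that $k_n=\sup_m\gamma_{\omega n+m}$. The points $k_n$ are put into $H$, and they are the only points of the skeleton below $b_0$ other than constants. They are definable and belong to every $U_\eta$.

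The remaining points come from binary trees. Call a binary sequence $s$ of ordinal length {\em active} if its length $|s|$ is a nonzero limit ordinal and $s(\xi)=1$ for cofinally many $\xi<|s|$. There are $2^{|\delta|}$ active sequences of each nonzero limit length $\delta$. For every binary sequence $s$ put $a_s=s^\frown\langle\frac12\rangle$, and for active $s$ put $h_s=s^\frown\langle-1\rangle$. None of these sequences extends another, so they are linearly ordered lexicographically.

\begin{Lemma}\label{L_tree}
Let $s$ be active. In any set of these points that contains $h_s$ and all $a_{s\restriction\xi}$ for $\xi<|s|$, the point $h_s$ is the supremum of $\{a_{s\restriction\xi}\mid s(\xi)=1\}$, and the latter set has no greatest element.
\end{Lemma}
\begin{proof}
If $s(\xi)=1$, then $a_{s\restriction\xi}<h_s$. Let $p<h_s$ be any of the points. The first difference between $p$ and $h_s$ occurs at some $\zeta<|s|$, because $-1$ is the least possible entry. Then $p<a_{s\restriction\xi}$ for every $\xi$ with $\zeta<\xi<|s|$, and some such $\xi$ has $s(\xi)=1$.
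\end{proof}

\begin{Proposition}\label{P_class}
$T_\infty$ has a proper class of pairwise $\Linf$-inequivalent models.
\end{Proposition}
\begin{proof}
Let $\theta$ be a nonzero limit ordinal. Form a skeleton by placing above $b_0$ all points $a_s$ and $h_s$ with $|s|<\theta$, and let $H$ consist of the $k_n$ and the $h_s$. Let $\pi$ map $\{k_n\mid n<\omega\}$ onto $\{a_t\mid |t|<\omega\}$. For each nonzero limit $\delta<\theta$, let $\pi$ map $\{h_s\mid |s|=\delta\}$ onto $\{a_t\mid\delta\leqslant|t|<\delta+\omega\}$; both sets have size $2^{|\delta|}$. This is a skeleton for $T_\infty$, because $U_0=R$. Let $M_\theta$ be a model given by Lemma \ref{L_skeleton}.

The points $a_t$ with $|t|<\omega$ are definable in $M_\theta$. Suppose that all $a_t$ with $|t|<\delta$ are definable. By Lemma \ref{L_tree}, so are the $h_s$ with $|s|=\delta$, and hence so are all $a_t$ with $|t|<\delta+\omega$. Thus $M_\theta$ has at least $|\theta|$ definable points, and every model that is $\Linf$-equivalent to it has size at least $|\theta|$. So, given any set of models, $M_\theta$ is equivalent to none of them once $\theta$ is large enough.
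\end{proof}

\begin{Proposition}\label{P_count}
Assume GCH. For every $\alpha<\omega_1$, the theory $T_\alpha$ has at least $\aleph_{\alpha+1}$ pairwise $\Linf$-inequivalent models.
\end{Proposition}
\begin{proof}
For each $\eta<\alpha$, place in $W_\eta$ a copy $D_\eta$ of $\{a_s\mid |s|<\omega_\eta\}$ together with a copy $H_\eta$ of $\{h_s\mid |s|=\omega_\eta\}$, ordered lexicographically. By GCH, $|D_\eta|=\aleph_\eta$ and $|H_\eta|=\aleph_{\eta+1}$. Place two points $p,p'$ in $W_\alpha$. Put $H_{-1}=\{k_n\mid n<\omega\}$ and $H=\bigcup_{-1\leqslant\xi<\alpha}H_\xi$.

Split each $H_\xi$ into countably many parts $H_{\xi,\eta}$, for $\xi<\eta\leqslant\alpha$, each of size $|H_\xi|$. For $\eta\leqslant\alpha$ put $G_\eta=\bigcup_{-1\leqslant\xi<\eta}H_{\xi,\eta}$. The sets $G_\eta$ partition $H$, and we have $G_\eta\subseteq U_\eta$ and $|G_\eta|=\aleph_\eta$. For $\eta<\alpha$, let $\pi$ map $G_\eta$ onto $D_\eta$.

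Fix $h^*\in G_\alpha$. For each $X\subseteq G_\alpha$ with $h^*\in X$, complete the definition of $\pi$ by sending $X$ to $p$ and $G_\alpha\smallsetminus X$ to $p'$. This gives a skeleton for $T_\alpha$; let $M_X$ be a model given by Lemma \ref{L_skeleton}.

By induction on $\eta<\alpha$ and Lemma \ref{L_tree}, every point of $D_\eta\cup H_\eta$ is definable in $M_X$. The definitions use only the constants, suprema, and the values of $\pi$ outside $G_\alpha$, so they do not depend on $X$. Hence for each $h\in G_\alpha$ there is an $\Linf$-sentence that expresses $\pi(h)=\pi(h^*)$ in all these models. It holds in $M_X$ exactly when $h\in X$. So the $2^{\aleph_\alpha}$ models $M_X$ are pairwise inequivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{P_wom}, $T_\infty$ is complete, small, and weakly o-minimal. The first assertion of (i) is Proposition \ref{P_class}, and the second follows by parts (i) and (iii) of Fact \ref{F_Borel}. Part (ii) follows from Proposition \ref{P_convex} and Theorem \ref{T3}, since $\cong_3$ is Borel reducible to every Borel complete relation.
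\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $T=T_{\beta+1}$. It is complete, small, and weakly o-minimal by Proposition \ref{P_wom}. The relation $\cong_T$ is Borel by Proposition \ref{P_Borel}, and $\cong_3$ does not reduce to it by Proposition \ref{P_convex} and Theorem \ref{T3}.

Suppose that $f$ is a Borel reduction of $\cong_T$ to $\cong_\beta$. Let $r$ be a real that codes $\beta$, $T$, and $f$. By Shoenfield's theorem, $f$ is a reduction in $\mathbb L[r]$, where GCH holds. There, Fact \ref{F_Borel}(iii) says that $T$ has at most $\beth_{\beta+1}=\aleph_{\beta+1}$ models up to $\Linf$-equivalence. Proposition \ref{P_count} gives at least $\aleph_{\beta+2}$, a contradiction.

Finally, by Fact \ref{F_Borel}(i), any countable family of Borel isomorphism relations reduces to a single $\cong_\beta$. So the relations $\cong_{T_\alpha}$, for $\alpha<\omega_1$, fall into uncountably many bireducibility classes.
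\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} H.~Becker and A.~S.~Kechris, {\em The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

\bibitem{FS} H.~Friedman and L.~Stanley, {\em A Borel reducibility theory for classes of countable structures}, J. Symbolic Logic 54 (1989).

\bibitem{HT} M.~Harrison-Trainor, {\em A first-order theory of Ulm type}, arXiv:1702.06586.

\bibitem{HM} B.~Herwig, H.~D.~Macpherson, G.~Martin, A.~Nurtazin, and J.~K.~Truss, {\em On $\aleph_0$-categorical weakly o-minimal structures}, Ann. Pure Appl. Logic 101 (2000).

\bibitem{HKL} G.~Hjorth, A.~S.~Kechris, and A.~Louveau, {\em Borel equivalence relations induced by actions of the symmetric group}, Ann. Pure Appl. Logic 92 (1998).

\bibitem{MMS} D.~Macpherson, D.~Marker, and C.~Steinhorn, {\em Weakly o-minimal structures and real closed fields}, Trans. Amer. Math. Soc. 352 (2000).

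\bibitem{Mayer} L.~L.~Mayer, {\em Vaught's conjecture for o-minimal theories}, J. Symbolic Logic 53 (1988).

\bibitem{MT} S.~Moconja and P.~Tanovi\'c, {\em Stationarily ordered types and the number of countable models}, Ann. Pure Appl. Logic 171 (2020).

\bibitem{MTwom} S.~Moconja and P.~Tanovi\'c, {\em Weakly o-minimal types}, arXiv:2404.08260.

\bibitem{MT1} S.~Moconja and P.~Tanovi\'c, {\em Countable models of weakly quasi-o-minimal theories I}, arXiv:2412.20589.

\bibitem{MT2} S.~Moconja and P.~Tanovi\'c, {\em Countable models of weakly quasi-o-minimal theories II}, arXiv:2603.06430.

\bibitem{Monro} G.~P.~Monro, {\em Models of ZF with the same sets of sets of ordinals}, Fund. Math. 80 (1973).

\bibitem{Rast} R.~Rast, {\em The complexity of isomorphism for complete theories of linear orders with unary predicates}, Arch. Math. Logic 56 (2017).

\bibitem{RS} R.~Rast and D.~S.~Sahota, {\em The Borel complexity of isomorphism for o-minimal theories}, J. Symbolic Logic 82 (2017).

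\bibitem{Shani} A.~Shani, {\em Borel reducibility and symmetric models}, Trans. Amer. Math. Soc. 374 (2021); arXiv:1810.06722.

\bibitem{URL} D.~Ulrich, R.~Rast, and M.~C.~Laskowski, {\em Borel complexity and potential canonical Scott sentences}, Fund. Math. 239 (2017); arXiv:1510.05679.

\end{thebibliography}

\end{document}
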